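\documentclass[10pt,letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.4cm,right=2.4cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
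\newcommand{\m}{\mathfrak{m}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\myom}{\underline{\omega}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\et}{\mathrm{et}}
\newcommand{\mult}{\mathrm{m}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\Hb}{\overline{H}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spf}{Spf}

\begin{document}

\title[A short proof of higher Hida theory for Hilbert modular varieties]{A short proof of higher Hida theory for Hilbert modular varieties in the totally split case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime which is totally split in a totally real field $F$. We give a short proof of Grossi's theorem that the ordinary coherent cohomology of the Hilbert modular variety for $F$ is interpolated, integrally and in all degrees, by perfect complexes over the Iwasawa algebra. The ordinary part is split off using an operator $T^a-1$, rather than the limit of the $T^{m!}$. The only estimate then needed on Hecke operators is a local one, in characteristic $p$ and in classical weight.
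\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Hida showed that ordinary Hilbert modular forms vary in $p$-adic families \cite{hida}. Higher Hida theory seeks such families in coherent cohomology of positive degree. It was introduced for $\operatorname{GSp}_4$ by Pilloni \cite{pilloni} and extended in \cite{BCGP}. Boxer and Pilloni then treated modular curves \cite{BPcurve} and Siegel varieties \cite{BPsiegel}.

For Hilbert modular varieties and a totally split prime, the theory is due to Grossi \cite{grossi}. Her complexes are ordinary parts of the cohomology of the ordinary locus, with compact support towards some of the divisors of the partial Hasse invariants and with poles along the others. This cohomology is neither discrete nor profinite, and much of the work goes into defining its ordinary part and proving that it is perfect. To do so, \emph{op.~cit.} extends the Igusa sheaves and the Hecke correspondences across the non-ordinary locus modulo every power of $p$, and appeals to the general formalism of \cite[\S2]{BPsiegel}.

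In this paper we prove the same theorem without that analysis. The ordinary part exists and is perfect for an elementary reason, once a statement on the special fibre is known.

\subsection{Main results}
Let $F$ have degree $n$ and let $p$ be an odd prime, totally split in $F$. We identify the set $\Sigma_\infty$ of real places with the set of primes $\p\mid p$. Let $R=W(\Ff)$ for a finite field $\Ff$ of characteristic $p$; other coefficient rings are reached by extending scalars. Let $X/R$ be a smooth toroidal compactification of the Hilbert modular variety of sufficiently small level prime to $p$, with boundary $D$. For $\kappa=(\underline k,w)\in\Z^n\times\Z$, we write $\myom^{2\kappa}=\myom^{(2\underline k,2w)}$ for the automorphic line bundle of weight $(2\underline k,2w)$. Put
\[
\Gamma=(\Z_p^\times)^{n+1},\qquad \Lambda=R[[(\Z_p^\times/\{\pm1\})^{n+1}]].
\]
We view $\kappa$ as the character $((x_\p)_\p,y)\mapsto y^w\prod x_\p^{k_\p}$ of $\Gamma$. Its square gives a homomorphism $(2\underline k,2w):\Lambda\to R$. Given $J\subset\Sigma_\infty$, we call $\kappa$ \emph{$J$-regular} if
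\[
2k_\p\le-1\ \text{ for }\p\in J,\qquad 2k_\p\ge3\ \text{ for }\p\notin J.
\]

\begin{thmintro}[Classicality; Grossi]
For each $J\subset\Sigma_\infty$ there are complexes of finite projective $\Lambda$-modules $M_J^\bullet$, placed in degrees $[\#J,n]$, and $N_J^\bullet$, placed in degrees $[0,\#J]$, such that
\begin{align*}
M_J^\bullet\otimes_{\Lambda,(2\underline k,2w)}R&\simeq e(T_p)\RG(X,\myom^{(2\underline k,2w)}),\\
N_J^\bullet\otimes_{\Lambda,(2\underline k,2w)}R&\simeq e(T_p)\RG(X,\myom^{(2\underline k,2w)}(-D))
\end{align*}
for all $J$-regular $(\underline k,w)$. Here $T_p=\prod_{\p\mid p}T_\p$ is the normalised Hecke operator and $e(T_p)=\lim_m T_p^{m!}$.
\end{thmintro}

We first prove Theorem \ref{mainthm}, which gives the same statement over $R[[\Gamma]]$ with canonical isomorphisms. The statement above is deduced from it in \S\ref{secLambda}. The non-Eisenstein localisation and the duality pairing, which \cite{grossi} derives after the classicality theorem, are not revisited here.

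\subsection{Strategy}
Call an $\Ff[T]$-module \emph{negligible} if $T^a-1$ is bijective on it for all $a\geq1$. This is weaker than any of the usual forms of nilpotence of $T$. It involves no topology, and it is preserved by direct and inverse limits, taken in any order.

It is also sufficient for our purpose. Let $C$ be a bounded complex of flat complete modules over a local factor of the Iwasawa algebra, with an endomorphism $T$. Suppose that the cohomology of its reduction modulo the maximal ideal is the sum of a finite module and a negligible one. Then Fitting's lemma for $T^a-1$ splits off the ordinary part of $C$, which is automatically perfect (Proposition \ref{propfitting}).

We apply this to cohomology with partial compact support, which we define by a two-term complex depending only on the Igusa sheaf over the ordinary locus. Modulo the maximal ideal, it differs from classical cohomology by limits and colimits of cohomology groups of sheaves supported on the non-ordinary locus. A local computation (Proposition \ref{proplocal}) shows that $T_p$ is nilpotent on each of these groups. Perfectness and classicality follow together.

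The following steps of \cite{grossi} are therefore not needed:
\begin{itemize}
\item lifting the Hasse invariants, extending the Igusa sheaves, and proving independence of the extensions;
\item bounding poles modulo $p^i$ and proving that $T^{m!}$ converges;
\item the dynamic compactifications and blow-ups used for perfectness;
\item the Cousin complex and the computation of the Serre dual of $T_\p$, used to bound the degrees.
\end{itemize}
No result of \cite{grossi} or \cite{BPsiegel} is used. The geometric inputs are standard, and are stated in \S\ref{secvarieties}, \S\ref{secbundles} and at the start of \S\ref{sechasse}.

Several ideas are borrowed. The support conditions and the operator $T_J$ are Grossi's. The local estimate is a weak form of the one in \cite[\S4.1]{BPcurve} and \cite[\S4.1]{grossi}; we prove it directly from the trace map. Treating $T_\p$ as a map of sheaves follows \cite{diamondKS}. Describing compact support by functions near the boundary goes back to \cite{hartshorne}; see also \cite[Lecture VIII]{condensed}. Flat complete complexes and minimal models are used in Hida theory in \cite[\S2]{pilloni} and \cite[\S2]{KT}. Finally, asking that certain polynomials in $T$ be invertible on a complement is how Ash and Stevens define slope decompositions \cite{AS}. Our contribution is the observation that this condition, checked only on the special fibre, can replace local finiteness in higher Hida theory.

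\subsection{Outline of the paper}
In \S\ref{secprelim} we recall the geometry and prove the algebraic splitting result. In \S\ref{sechecke} we define the Hecke operators and prove a vanishing lemma using the partial Hasse invariants. In \S\ref{sechida} we treat the special fibre and then construct the families.

\section{Preliminaries}\label{secprelim}

\subsection{Hilbert modular varieties and their compactifications}\label{secvarieties}
As in \cite{grossi}, the level is $K=K^p\GL_2(\Oo_F\otimes\Z_p)$, where $K^p$ is sufficiently small and $\det(K)\cap\Oo_{F,+}^\times=(K\cap\Oo_F^\times)^2$. Let $Y/R$ be the Hilbert modular variety and $X=Y\cup D$ a smooth toroidal compactification \cite{rapo,lan13}. The cohomology we study does not depend on the cone decomposition, so we take $X$ projective. We write $X_1,Y_1,\dots$ for special fibres and $\X$ for the $p$-adic completion of $X$.

Let $\M$ be the toroidal compactification of the moduli space of Hilbert--Blumenthal abelian schemes with prime-to-$p$ polarisation and level structure. Then $X$ is the quotient of $\M$ by the finite group $\Oo_{F,+}^\times/(K\cap\Oo_F^\times)^2$, which rescales the polarisation. Each geometric connected component of $\M$ maps isomorphically onto one of $X$ \cite[Proposition 2.4, Lemma 2.5]{tianxiao}. The universal abelian scheme and its dual extend to semi-abelian schemes $\A,\A^\vee$ over $\M$. The ordinary loci $X_1^\ord$ and $\X^\ord$ contain the boundary.

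For $\p\mid p$, let $Y'=Y_0(\p)$ be the variety of Iwahori level at $\p$. It is flat over $R$, has two projections $p_1,p_2$ to $Y$, and parametrises isogenies $\pi:p_1^*\A\to p_2^*\A$ of degree $p$ with kernel killed by $\p$. We use two facts about it.

\begin{itemize}
\item[(I1)] The maps $p_1,p_2:Y'\to Y$ are finite and flat. The special fibre $Y_1'$ is reduced, and is the union of two closed subschemes $Y^\mult$ and $Y^\et$ which meet only at non-ordinary points. Over $Y^\mult$, the isogeny $\pi$ is the Frobenius on $\p$-divisible groups, $p_1$ is an isomorphism onto $Y_1$, and $p_2$ is finite flat and radicial of degree $p$. Over $Y^\et$, the isogeny is the Verschiebung on $\p$-divisible groups, and the roles of $p_1$ and $p_2$ are exchanged.
\item[(I2)] There is a toroidal compactification $X'=Y'\cup D'$, smooth over $R$ along the relative normal crossings divisor $D'$, to which $p_1$, $p_2$, $\pi$ and $\pi^\vee$ extend, with $p_i^{-1}(Y)=Y'$. One has $\mathrm R^qp_{1*}\Oo_{X'}=\mathrm R^qp_{1*}\Oo_{X'}(-D')=0$ for $q>0$.
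\end{itemize}
For (I1) see \cite{pappas} and \cite[\S2]{GK}. As $F_\p=\Q_p$, this is the familiar picture for modular curves \cite[Chapter 13]{KM}. For (I2) see \cite[\S3.3]{diamondcpt} and \cite[\S7]{lan17}. The vanishing holds because $p_1$ is a refinement of cone decompositions followed by a finite map \cite[Chapter I, \S3]{KKMS}. Since the sheaves are flat over $R$, the vanishing persists modulo $p$, and their direct images commute with reduction modulo $p$.

\subsection{Automorphic vector bundles}\label{secbundles}
Let $\omega_\p$ and $\check\omega_\p$ be the $\p$-components of the sheaves of invariant differentials of $\A$ and $\A^\vee$. The Hodge filtration $0\to\omega_\p\to\mathcal H^1_\p\to\check\omega_\p^{-1}\to0$ gives $\wedge^2\mathcal H^1_\p=\omega_\p\otimes\check\omega_\p^{-1}$. Over $\M$ the polarisation identifies $\check\omega_\p$ with $\omega_\p$. Put
\begin{equation}\label{eqL}
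L_\p=\omega_\p\otimes\check\omega_\p,\qquad L_0=\bigotimes_\p(\omega_\p\otimes\check\omega_\p^{-1}).
\end{equation}
These line bundles do not depend on the polarisation, and the automorphisms $K\cap\Oo_F^\times$ of $\A$ act trivially on them. They therefore descend to $X$, and by definition
\[
\myom^{2\kappa}=\bigotimes_\p\big(\omega_\p^{2k_\p}\otimes(\wedge^2\mathcal H^1_\p)^{w-k_\p}\big)=L_0^w\otimes\bigotimes_\p L_\p^{k_\p}.
\]
We use three further facts.
\begin{itemize}
\item[(V1)] $\Omega^n_{X/R}\simeq\myom^{(\underline2,0)}(-D)$, by Kodaira--Spencer \cite[\S2.11]{tianxiao}.
\item[(V2)] $\bigotimes_\p\omega_\p$ is ample on every closed subscheme of $\M_1$ which avoids the boundary.
\item[(V3)] $H^q(X_1^\ord,\myom^{2\kappa}(-D))=0$ for all $q>0$ and all $\kappa$.
\end{itemize}
Indeed, $\bigotimes_\p\omega_\p$ comes from an ample bundle on the minimal compactification \cite[\S7.2]{lan13}, whose ordinary locus modulo $p$ is therefore affine. The sheaf $\myom^{2\kappa}(-D)$ has no higher direct images on the minimal compactification \cite[Theorem 8.2.1.3]{lan18}, and hence neither does its reduction modulo $p$.

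\subsection{Ordinary parts of complexes}\label{secalgebra}

\begin{defi}
Let $H$ be an $\Ff[T]$-module and put $H^\ord=\bigcup_{a\ge1}\ker(T^a-1)$. We call $H$ \emph{negligible} if $T^a-1$ is bijective on $H$ for all $a\ge1$. We call $H$ \emph{admissible} if $H^\ord$ is finite and has a negligible complement in $H$.
\end{defi}

A module on which $T$ is locally nilpotent is negligible. Negligible modules are stable under products and extensions, and under kernels and cokernels of maps between them. Finite modules are admissible by Fitting's lemma.

\begin{lemma}\label{lemmatriangle}
Let $H_1\xrightarrow{f}H_2\to N\to H_1$ be a sequence of $\Ff[T]$-modules, exact at all three terms, with $N$ negligible. If one of $H_1,H_2$ is admissible then so is the other, and $f$ restricts to a bijection $H_1^\ord\to H_2^\ord$.
\end{lemma}

\begin{proof}
There is no non-zero map, in either direction, between a negligible module and a module killed by some $T^a-1$. If $H_2$ is admissible, then $H_2\to N$ factors through the negligible summand of $H_2$. If $H_1$ is admissible, then $N\to H_1$ lands in the negligible summand of $H_1$. In both cases $\ker f$ and $\coker f$ are negligible. So $f$ induces bijections on the kernel and on the cokernel of each $T^a-1$.

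It remains to note that admissibility can be read from these. A module $H$ is admissible if and only if $H^\ord$ is finite and $\ker(T^a-1)\to\coker(T^a-1)$ is bijective for all sufficiently divisible $a$. The complement is then $(T^a-1)H$.
\end{proof}

We apply the lemma to long exact sequences of cohomology, summed over all degrees.

From now on, $A$ is a complete noetherian local $R$-algebra with maximal ideal $\m$ and residue field $\Ff$. The $\m$-adic completion of a flat $A$-module is flat and complete, and its formation commutes with passing to quotients of $A$ \cite[Tag 0912]{stacks}. If $V$ is flat and complete, then $V/\m^iV$ is free over $A/\m^i$ on any lift of a basis of $V/\m V$. Thus $V$ is the completion of a free module, and a map of flat complete modules is bijective if it is so modulo $\m$.

Let $\DD(A)$ be the full subcategory of the derived category of $A$ consisting of objects isomorphic to bounded complexes of flat complete modules. For $C\in\DD(A)$ put $\Hb(C)=\bigoplus_qH^q(C\otimes^L_A\Ff)$.

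\begin{lemma}\label{lemmaminimal}
\begin{itemize}
\item[(i)] Morphisms in $\DD(A)$ between bounded complexes of flat complete modules are the homotopy classes of chain maps.
\item[(ii)] Every $C\in\DD(A)$ is represented by such a complex which is \emph{minimal}, that is, whose differential vanishes modulo $\m$.
\item[(iii)] A morphism $f$ in $\DD(A)$ is an isomorphism if $\Hb(f)$ is.
\end{itemize}
\end{lemma}

\begin{proof}
For $V,W$ flat and complete, $\RHom_A(V,W)=\mathrm R\varprojlim_i\RHom_{A/\m^i}(V/\m^i,W/\m^i)$. This sits in degree $0$, because $V/\m^i$ is free and the transition maps are surjective. This gives (i).

For (ii), write $C^q/\m=dS^{q-1}\oplus H^q\oplus S^q$, with $d$ zero on $H^q$ and injective on $S^q$. Lift bases of $H^q$ and $S^q$ to $C^q$, and let $\tilde H^q$, $\tilde S^q$ be the completed free modules on these lifts. The map $(d,1,1):\tilde S^{q-1}\oplus\tilde H^q\oplus\tilde S^q\to C^q$ is bijective modulo $\m$, hence bijective. The quotient of $C$ by the acyclic subcomplex with terms $d\tilde S^{q-1}\oplus\tilde S^q$ is minimal.

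For (iii), the cone of $f$ lies in $\DD(A)$ by (i), and its minimal model is zero.
\end{proof}

\begin{prop}\label{propfitting}
Let $T$ be an endomorphism of $C\in\DD(A)$ such that $\Hb(C)$ is admissible.
\begin{itemize}
\item[(i)] There is a $T$-stable decomposition $C=e(T)C\oplus C'$ in $\DD(A)$ with $\Hb(e(T)C)=\Hb(C)^\ord$ and $\Hb(C')$ negligible. The summand $e(T)C$ is represented by a complex of finite free modules, of rank $\dim_\Ff H^q(C\otimes^L_A\Ff)^\ord$ in degree $q$.
\item[(ii)] Let $(C_1,T_1)$ be another such pair, and let $f:C\to C_1$ be a morphism, not necessarily equivariant. If $\Hb(f)$ maps $\Hb(C)^\ord$ bijectively onto $\Hb(C_1)^\ord$, then the composite $e(T)C\to C\to C_1\to e(T_1)C_1$ is an isomorphism.
\item[(iii)] Decompositions as in \textup{(i)} are respected by all equivariant morphisms. In particular the decomposition is unique, commutes with $-\otimes_A^LA/I$, and is the one defined by $\lim_m T^{m!}$ when $C$ is perfect.
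\end{itemize}
\end{prop}

\begin{proof}
Take $C$ minimal and $T$ a chain map, so that $C/\m=\Hb(C)$. Choose $a$ such that $P=T^a-1$ kills $\Hb(C)^\ord$. Then $C/\m$ is the sum of $\ker P$ and a summand on which $P$ is bijective.

Let $W=C^q/\m^i$. Each $\m^jW/\m^{j+1}W$ is a finite sum of copies of $C^q/\m$. So if $x\in\m^jW$ is killed by a power of $P$, then $Px\in\m^{j+1}W$. For the same reason, $P(\m^jW)\subset P^{2i}W+\m^{j+1}W$. Iterating these two statements gives $\ker P^i=\ker P^{2i}$ and $P^iW=P^{2i}W$. Hence
\[
W=\ker P^i\oplus P^iW.
\]
The summands are $\bigcup_r\ker P^r$ and $\bigcap_rP^rW$, so they are compatible with the differential, with $T$, and with change of $i$. Passing to the limit gives $C=e(T)C\oplus C'$. The terms of $e(T)C$ are flat and complete with finite reduction, hence finite free. This proves (i). Part (ii) follows from Lemma \ref{lemmaminimal}(iii).

For (iii), take decompositions of $C$ and $C_1$ as in (i), with minimal summands, and choose $a$ suitable for both. On $e(T)C$ the chain map $P$ has matrix entries in $\m$, and on $C_1'$ it is invertible. By a geometric series, $g\mapsto Pg-gP$ is an automorphism of the complex $\Hom^\bullet(e(T)C,C_1')$. So every equivariant morphism $e(T)C\to C_1'$ is zero. The same argument applies to morphisms $C'\to e(T_1)C_1$. Applying this to the identity of $C$ gives uniqueness, and the last two assertions follow from uniqueness.
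\end{proof}

\section{Hecke operators and Hasse invariants}\label{sechecke}

\subsection{Hecke operators}\label{secoperators}
Fix $\p\mid p$ and a weight $\kappa$, and put $k=k_\p$. We write $\sim$ for equality up to a unit. In local bases, the maps
\[
\pi^*:p_2^*\omega_\p\to p_1^*\omega_\p,\qquad(\pi^\vee)^*:p_1^*\check\omega_\p\to p_2^*\check\omega_\p
\]
are multiplication by functions $u$ and $v$. Under the polarisations, $\pi^\vee\pi$ is a generator of $\p\Oo_{F,(p)}$. Hence $uv\sim p$, and the corresponding maps at $\q\ne\p$ are isomorphisms. By \eqref{eqL}, the rational map $\pi^*:p_2^*\myom^{2\kappa}\dashrightarrow p_1^*\myom^{2\kappa}$ is locally multiplication by
\begin{equation}\label{eqpi}
(uv)^w(u/v)^k\ \sim\ p^{w+k}v^{-2k}\ \sim\ p^{w-k}u^{2k},
\end{equation}
up to a unit. As $X$ is normal, the trace of $Y'\to Y$ extends to $\tr:p_{1*}\Oo_{X'}\to\Oo_X$. Define
\[
T_\p=p^{-\min(w+k,\,w-k+1)}\tr\circ\,\pi^*:\ p_{1*}p_2^*\myom^{2\kappa}\longrightarrow\myom^{2\kappa}[1/p].
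\]

The scheme $X'$ is smooth over $R$ at every ordinary point, so exactly one of $u,v$ is a unit there. Thus the ordinary locus of its completion is a disjoint union $\X^\mult\sqcup\X^\et$, with $v$ a unit on the first part and $u$ a unit on the second. Away from the boundary, these parts reduce to the ordinary loci of $Y^\mult$ and $Y^\et$. By \eqref{eqpi} we obtain an isomorphism
\begin{equation}\label{eqiota}
\iota:p_2^*\myom^{2\kappa}\xrightarrow{\ \simeq\ }p_1^*\myom^{2\kappa},\qquad
\iota=p^{-w-k}\pi^*\text{ on }\X^\mult,\quad \iota=p^{k-w}\pi^*\text{ on }\X^\et.
\end{equation}
Over $\X^\ord$ we have $\tr=\tr^\mult+\tr^\et$. The trace of a purely inseparable extension of degree $p$ is zero. So by (I1), $\tr^\et$ vanishes modulo $p$ on a dense open subset of $X_1^\ord$, and is therefore divisible by $p$.

For any invertible sheaf $\F$ on $\X^\ord$ equipped with an isomorphism $\iota:p_2^*\F\simeq p_1^*\F$, we may now define
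\begin{equation}\label{eqFU}
F_\p=\tr^\mult\circ\,\iota,\qquad U_\p=p^{-1}\tr^\et\circ\,\iota\ :\quad p_{1*}p_2^*\F\longrightarrow\F.
\end{equation}
For $\F=\myom^{2\kappa}$, the definitions give
\begin{equation}\label{eqcongruence}
T_\p=F_\p+p^{1-2k}U_\p\quad(k\le0),\qquad T_\p=U_\p+p^{2k-1}F_\p\quad(k\ge1)
\end{equation}
over $\X^\ord$. Since $X_1^\ord$ is dense in the reduced scheme $X_1$, it follows that $T_\p$ takes values in $\myom^{2\kappa}$ on all of $X$.

We have $\mathrm R^qp_{1*}p_2^*\myom^{2\kappa}=0$ for $q>0$. Over $Y$ this holds because $p_1$ is finite, and along the boundary it follows from \eqref{eqiota} and (I2). Thus $T_\p$ acts on cohomology by
\begin{equation}\label{eqaction}
\RG(X,\myom^{2\kappa})\xrightarrow{p_2^*}\RG(X',p_2^*\myom^{2\kappa})=\RG(X,p_{1*}p_2^*\myom^{2\kappa})\xrightarrow{T_\p}\RG(X,\myom^{2\kappa}).
\end{equation}
We put $T_p=\prod_\p T_\p$. All products of operators are taken in one fixed order; we never use that they commute.

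\begin{rmk}
This is the operator of \cite[\S3.1]{grossi}. There it is given by a map $p_2^*\myom^{2\kappa}\to p_1^!\myom^{2\kappa}$. By the vanishing above, the adjoint of that map is a map of sheaves $p_{1*}p_2^*\myom^{2\kappa}\to\myom^{2\kappa}$. It equals ours on $Y[1/p]$, hence everywhere.
\end{rmk}

\begin{rmk}[Cuspidal cohomology]\label{rmkcusp}
We have $p_2^*\Oo_X(-D)\subset\Oo_{X'}(-D')$, and $\tr$ maps $p_{1*}\Oo_{X'}(-D')$ to $\Oo_X(-D)$. So does $p^{-1}\tr^\et$, because $D$ is flat over $R$. The cuspidal operators are obtained by twisting every sheaf on $X$ by $-D$ and every sheaf on $X'$ by $-D'$. The only property of the boundary used in constructing and comparing operators below is (I2), which covers both cases. We therefore write out the cuspidal case only where the bounds on degrees are concerned.
\end{rmk}

\subsection{Partial Hasse invariants and the Goren--Oort stratification}\label{sechasse}
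On $\M_1$, away from the boundary, Verschiebung gives a surjection $\mathcal H^1_\p\to\omega_\p^{p}$. Its restriction to $\omega_\p$ is the partial Hasse invariant $h_\p$. This is a section of $\omega_\p^{p-1}$ which depends only on $\A[\p^\infty]$ and extends to a unit along the boundary. Its divisor descends to a divisor $D_\p\subset X_1$ disjoint from $D$. The $D_\p$ are smooth and meet transversally, and their union is the complement of $X_1^\ord$ \cite{gorenoort}.

On the special fibre of $X'$, the isogeny $\pi$ is an isomorphism on $\q$-divisible groups for $\q\neq\p$, so $p_1^*D_\q=p_2^*D_\q$. Let $z_i$ be a local equation of $p_i^*D_\p$. Frobenius is zero on differentials, Verschiebung induces the Hasse invariant, and a Frobenius twist raises the Hasse invariant to the $p$-th power. So (I1) gives
\begin{equation}\label{eqlocal}
\begin{array}{llll}
u=0,&\quad v\sim z_1,&\quad z_2\sim z_1^p&\quad\text{on }Y^\mult,\\[2pt]
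v=0,&\quad u\sim z_2,&\quad z_1\sim z_2^p&\quad\text{on }Y^\et.
\end{array}
\end{equation}
In particular $p_1^*D_\p$ and $p_2^*D_\p$ have the same support. For $J\subset\Sigma_\infty$ put
\[
X_J=X_1\setminus\bigcup_{\q\notin J}D_\q,
\]
and let $\X_J\subset\X$ be the corresponding open formal subscheme. It has the same preimage under $p_1$ and $p_2$, so \eqref{eqaction} also defines an action on its cohomology.

\begin{lemma}\label{lemmavanishing}
$H^q(X_J,\myom^{2\kappa}(-D))=0$ for all $q>\#J$ and all $\kappa$.
\end{lemma}

\begin{proof}
For disjoint $S,I\subset\Sigma_\infty$ put $W_{S,I}=X_{S\cup I}\cap\bigcap_{\p\in S}D_\p$. Let $\G=\myom^{2\kappa}(-D)$, and let $E$ be any integral combination of the $D_\p$. We show by induction on $\#I$ that $H^q(W_{S,I},\G(E))=0$ for $q>\#I$. The lemma is the case $S=\emptyset$, $I=J$.

If $I=S=\emptyset$, this is (V3). If $I=\emptyset\ne S$, we check on $\M_1$ that $W_{S,\emptyset}$ is affine. Over $D_\p$, Verschiebung induces an isomorphism $\mathcal H_\p^1/\omega_\p\simeq\omega_\p^p$, so $\omega_\p^{p+1}$ is trivial. Hence on the projective scheme $\bigcap_{\p\in S}D_\p$, the product $\prod_{\q\notin S}h_\q^{p+1}$ is a section of $(\bigotimes_\q\omega_\q)^{p^2-1}$. This bundle is ample by (V2), so the locus where the section does not vanish is affine.

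Now let $I=I'\sqcup\{\p\}$ and $q>\#I$. The Cartier divisor cut out by $D_\p$ on $W_{S,I}$ is $W_{S\cup\{\p\},I'}$, and its complement is $W_{S,I'}$. By induction, $H^{q-1}$ vanishes on this divisor. So $H^q(W_{S,I},\G(E))$ injects into
\[
\varinjlim_aH^q(W_{S,I},\G(E+aD_\p))=H^q(W_{S,I'},\G(E)),
\]
which is zero, again by induction.
\end{proof}

\section{Higher Hida theory}\label{sechida}
Fix $J\subset\Sigma_\infty$ and put $Z=\sum_{\p\in J}D_\p$, so that $X_J\setminus Z=X_1^\ord$.

\subsection{Mod $p$ theory}\label{secmodp}
In this subsection $\kappa$ is $J$-regular, and $\G$ is the reduction modulo $p$ of $\myom^{2\kappa}$ or of $\myom^{2\kappa}(-D)$. Let $\E_J$ be the set of divisors $\sum a_\q D_\q$ with $a_\q\le0$ for $\q\in J$ and $a_\q\ge0$ for $\q\notin J$.

\begin{prop}\label{proplocal}
Let $E\in\E_J$ and $\p\mid p$. Then $T_\p$ maps $p_{1*}p_2^*(\G(E))$ to $\G(E)$. If $E-D_\p\in\E_J$, the image lies in $\G(E-D_\p)$.
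\end{prop}

\begin{proof}
There is nothing to prove on $X_1^\ord$. So let $B$ be the local ring of $\M$ at a non-ordinary point, and let $B'=B\otimes p_{1*}\Oo_{X'}$. This is a finite free $B$-algebra, so it is semilocal and all line bundles on it are trivial. Denote reduction modulo $p$ by a bar. We take $z_1\in\bar B$ and $z_2\in\bar B'$. Both are non-zero-divisors, and $\bar B'[1/z_1]=\bar B'[1/z_2]$.

Since $p_1^*D_\q=p_2^*D_\q$ for $\q\ne\p$ and $T_\p$ is $B$-linear, we may assume that $E$ is a multiple of $D_\p$. Identifying $Y^\mult$ with $Y_1$ by $p_1$, we have
\begin{equation}\label{eqtrace}
\tr(f)=f|_{Y^\mult}\qquad(f\in\bar B'),
\end{equation}
because this holds on the dense ordinary locus. Put $k=k_\p$.

\emph{Suppose $\p\in J$}, and let $E=-aD_\p$ with $a\ge0$. By \eqref{eqpi}, in suitable bases $T_\p(f)=\tr(v^{-2k}f)$. By \eqref{eqtrace} and \eqref{eqlocal},
\[
T_\p(z_2^a\bar B')\subset z_1^{pa-2k}\bar B\subset z_1^{a+1}\bar B,
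\]
since $2k\le-1$.

\emph{Suppose $\p\notin J$}, and let $E=aD_\p$. The case $a=0$ is already known, so let $a\ge1$. By \eqref{eqtrace} and \eqref{eqlocal}, the formula $\lambda(f)=p^{-1}\tr(uf)$ defines a linear map $B'\to B$. By \eqref{eqpi}, in suitable bases $T_\p(f)=\lambda(u^{2k-1}f)$. Consider
\[
g=u^{2k-2}z_1^{a-1}z_2^{-a}\in\bar B'[1/z_2].
\]
On $Y^\et$ we have $g\sim z_2^{\,2k-3+(p-1)(a-1)}$, which is regular since $2k\ge3$. Choose $\tilde g\in\bar B'$ with the same restriction to $Y^\et$. As $u$ vanishes on $Y^\mult$ and $\bar B'$ is reduced, $ug=u\tilde g$. Therefore, for $f\in\bar B'$,
\[
z_1^{a-1}\,T_\p(z_2^{-a}f)=\lambda(u\tilde gf)\in\bar B.\qedhere
\]
\end{proof}

Let $E'\le E$ be in $\E_J$. The quotient $\G(E)/\G(E')$ is supported in $Y_1$, where $p_{1*}p_2^*$ is exact. So the recipe \eqref{eqaction} makes each $T_\p$ act on the cohomology of $\G(E')$, $\G(E)$ and $\G(E)/\G(E')$, over $X_1$ or over $X_J$, compatibly with the long exact sequence. It also acts on the cohomology of the completion
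\[
\hat\G=\varprojlim_a\G/\G(-aZ).
\]

\begin{thm}\label{thmmodp}
For the action of $T=T_p$, the following hold.
\begin{itemize}
\item[(i)] $H^*(X_J,\G)$ is admissible, and restriction gives $H^*(X_1,\G)^\ord\simeq H^*(X_J,\G)^\ord$.
\item[(ii)] $H^*(X_J,\hat\G)$ is negligible.
\item[(iii)] $H^q(X_1,\myom^{2\kappa}(-D))^\ord=0$ for $q>\#J$, and $H^q(X_1,\myom^{2\kappa})^\ord=0$ for $q<\#J$.
\end{itemize}
\end{thm}

\begin{proof}
If $E$ and $E-D_\p$ both lie in $\E_J$, then by Proposition \ref{proplocal} the operator $T_\p$, and hence $T_p$, is zero on the cohomology of $\G(E)/\G(E-D_\p)$. Removing one divisor at a time, we find that
\begin{equation}\label{eqnilpotent}
T_p\text{ is nilpotent on }H^*(W,\G(E)/\G(E'))\quad\text{for }E'\le E\text{ in }\E_J\text{ and }W\in\{X_1,X_J\}.
\end{equation}

(i) Let $Z'=\sum_{\q\notin J}D_\q$. Then $H^*(X_J,\G)=\varinjlim_aH^*(X_1,\G(aZ'))$. So restriction fits into a long exact sequence with third term $\varinjlim_aH^*(X_1,\G(aZ')/\G)$, which is negligible by \eqref{eqnilpotent}. Since $H^*(X_1,\G)$ is finite, Lemma \ref{lemmatriangle} applies.

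(ii) Put $Q_a=\G/\G(-aZ)$. These sheaves are acyclic on affine opens, with surjective transition maps. So there is a long exact sequence
\[
\cdots\to H^q(X_J,\hat\G)\to\prod_aH^q(X_J,Q_a)\to\prod_aH^q(X_J,Q_a)\to\cdots.
\]
It is natural for each step of \eqref{eqaction}, hence equivariant. The products are negligible by \eqref{eqnilpotent}, and therefore so is $H^q(X_J,\hat\G)$.

(iii) The first assertion follows from (i) and Lemma \ref{lemmavanishing}. For the second, let $q<\#J$. By \eqref{eqnilpotent} and Lemma \ref{lemmatriangle}, the map
\[
H^q(X_1,\myom^{2\kappa}(-aZ))\to H^q(X_1,\myom^{2\kappa})
\]
is bijective on ordinary parts for all $a\geq 0$. It is enough to show that it is zero for large $a$. By (V1), its Serre dual is $H^{n-q}(X_1,\G')\to H^{n-q}(X_1,\G'(aZ))$, where $\G'=\myom^{(\underline2-2\underline k,-2w)}(-D)$. The colimit of the targets is $H^{n-q}(X_{J^c},\G')$, which vanishes by Lemma \ref{lemmavanishing} because $n-q>\#J^c$. The source is finite, so the map is zero for large $a$.
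\end{proof}

\subsection{Characteristic zero theory}
Let $A$ be as in \S\ref{secalgebra}. An \emph{$A$-sheaf} on a $p$-adic formal scheme over $R$ will mean a coherent $\Oo\hat\otimes_RA$-module which is flat over $A$.

\subsubsection{Igusa tower sheaves}
Over the ordinary locus, the connected parts of $\A[\p^\infty]$ and $\A^\vee[\p^\infty]$ are multiplicative of height one. Their character groups $\XX_\p$ and $\check\XX_\p$ are \'etale $\Z_p$-local systems of rank one. Pulling back $dt/t$ along characters gives the Hodge--Tate isomorphisms $\XX_\p\otimes\Oo\simeq\omega_\p$ and $\check\XX_\p\otimes\Oo\simeq\check\omega_\p$, which are functorial in $\A$. Define $\LL_\p$ and $\LL_0$ from $\XX_\p,\check\XX_\p$ by the formulas \eqref{eqL}. They descend to $\X^\ord$ for the same reason as before, and $\LL_i\otimes\Oo=L_i$ for $i\in\Sigma_\infty\cup\{0\}$.

Let $\mathfrak{IG}\to\X^\ord$ be the $\Gamma$-torsor of bases of the $\LL_i$. A continuous character $\chi:\Gamma\to A^\times$ defines \'etale local systems $\mathfrak{IG}\times^{\Gamma,\chi}A/\m^r$. Tensoring these over $R$ with the structure sheaf and passing to the limit over $r$, we obtain by \'etale descent an invertible $A$-sheaf $\Omega_\chi$ on $\X^\ord$. Its formation commutes with passing to quotients of $A$. For $A=R$ and $\chi=\kappa$ we have $\Omega_\kappa=\myom^{2\kappa}|_{\X^\ord}$.

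The isogenies $\pi$ and $\pi^\vee$ induce isomorphisms $p_2^*\LL_i[1/p]\simeq p_1^*\LL_i[1/p]$, compatible with $\pi^*$ on $L_i$. After rescaling by the powers of $p$ in \eqref{eqiota}, they induce the isomorphisms $\iota$ of line bundles, and so they are isomorphisms $p_2^*\LL_i\simeq p_1^*\LL_i$. Hence $p_2^*\mathfrak{IG}\simeq p_1^*\mathfrak{IG}$. This gives $\iota:p_2^*\Omega_\chi\simeq p_1^*\Omega_\chi$ for every $\chi$, equal to \eqref{eqiota} when $\chi=\kappa$.

\subsubsection{Partial compact support and the operator $T_J$}
Let $\fS$ be $\X_J$, or its preimage in the completion of one of the $X'$. In the second case we still write $Z$ for $p_1^*Z$, which has the same support as $p_2^*Z$. For an affine open $V=\Spf B$ of $\fS$, let $\hat B$ be the completion of $B$ along the closed subset $Z\cap V$ of its special fibre. For an $A$-sheaf $\F$ on $\fS\setminus Z$ put
\[
\K(\F)(V)=\big[\,\F(V\setminus Z)\longrightarrow\F(V\setminus Z)\,\hat\otimes_B\,\hat B\,\big],
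\]
in degrees $0$ and $1$, where the tensor product is completed $\m$-adically.

\begin{lemma}\label{lemmasupport}
\begin{itemize}
\item[(i)] This defines a complex of sheaves on $\fS$. The complex $C_J(\F)=\RG(\fS,\K(\F))$ lies in $\DD(A)$, and $C_J(\F)\otimes^L_AA/I=C_J(\F/I\F)$.
\item[(ii)] For an invertible $A$-sheaf $\F$ on $\X^\ord$, there are a natural map $p_2^*:C_J(\F)\to C_J(p_2^*\F)$ and a natural isomorphism $C_J(p_1^*\F)\simeq C_J(\F\otimes p_{1*}\Oo_{X'})$.
\item[(iii)] Let $A=R$, and let $\mathcal L$ be a line bundle on $\fS$, with completion $\hat{\mathcal L}$ along $Z$. Then the natural map $[\mathcal L\to\hat{\mathcal L}]\to\K(\mathcal L|_{\fS\setminus Z})$ is a quasi-isomorphism.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The open set $V\setminus Z$ is affine and $\hat B$ is flat over $B$. So both terms of $\K(\F)(V)$ are flat complete $A$-modules, and they commute with passing to quotients of $A$.

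Let $\G$ be any coherent extension of $\F/\m$ to the special fibre of $\fS$. Modulo $\m$, the two terms are the sections over $V$ of $\varinjlim_a\G(aZ)$ and of $\varinjlim_a\hat\G(aZ)$. Coherent sheaves are acyclic on affine schemes and on affine noetherian formal schemes. Hence, for a finite affine cover of $V$, the augmented alternating \v Cech complex of either term is exact modulo $\m$. By Lemma \ref{lemmaminimal}(iii) it is exact. So both terms are sheaves with no higher cohomology on affine opens. It follows that $C_J(\F)$ is computed by the \v Cech complex of a finite affine cover of $\fS$, which gives (i).

(ii) The map $p_2^*$ exists because $p_2$ maps the support of $Z$ into $Z$, and so induces maps between the rings $\hat B$. For the same reason there is a natural map $\K(\F\otimes p_{1*}\Oo_{X'})\to\mathrm Rp_{1*}\K(p_1^*\F)$. We check that it is an isomorphism on the open sets $\X_J\setminus D$ and $\X_J\setminus Z$, which cover $\X_J$. On the first, $p_1$ is finite, and $\hat B'=B'\otimes_B\hat B$ for a finite $B$-algebra $B'$. On the second, the map is $\F\otimes p_{1*}\Oo_{X'}\to\mathrm Rp_{1*}p_1^*\F$. On \v Cech complexes over affine opens this is a quasi-isomorphism modulo $\m$ by (I2), and Lemma \ref{lemmaminimal}(iii) applies.

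(iii) By Lemma \ref{lemmaminimal}(iii) we may check this modulo $p$, on affine opens where $\mathcal L$ is trivial and $Z$ has an equation $h$. Write $B_1=B/p$. The assertion is then that $B_1[1/h]/B_1\to\hat B_1[1/h]/\hat B_1$ is bijective. This holds because $B_1/h^a=\hat B_1/h^a$ for all $a$.
\end{proof}

By (ii), the formulas \eqref{eqFU} define endomorphisms $F_\p$ and $U_\p$ of $C_J(\Omega_\chi)$, namely
\[
C_J(\Omega_\chi)\xrightarrow{p_2^*}C_J(p_2^*\Omega_\chi)\xrightarrow{\ \iota\ }C_J(p_1^*\Omega_\chi)\simeq C_J(\Omega_\chi\otimes p_{1*}\Oo_{X'})\longrightarrow C_J(\Omega_\chi),
\]
where the last map is induced by $\tr^\mult$ and $p^{-1}\tr^\et$ respectively. They commute with passing to quotients of $A$. We put
\[
T_J=\prod_{\p\mid p}T_{J,\p},\qquad T_{J,\p}=F_\p\ \text{ for }\p\in J,\qquad T_{J,\p}=U_\p\ \text{ for }\p\notin J.
\]

\subsubsection{Construction of $p$-adic families}

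\begin{thm}\label{mainthm}
Let $\chi:\Gamma\to A^\times$ be a continuous character. Then $\Hb(C_J(\Omega_\chi))$ and $\Hb(C_J(\Omega_\chi(-D)))$ are admissible for $T_J$. The complexes
\[
M_J(\chi)=e(T_J)C_J(\Omega_\chi),\qquad N_J(\chi)=e(T_J)C_J(\Omega_\chi(-D))
\]
are represented by complexes of finite free $A$-modules in degrees $[\#J,n]$ and $[0,\#J]$ respectively, and they commute with passing to quotients of $A$. For $A=R$ and $J$-regular $\kappa$, there are canonical isomorphisms
\[
M_J(\kappa)\simeq e(T_p)\RG(X,\myom^{2\kappa}),\qquad N_J(\kappa)\simeq e(T_p)\RG(X,\myom^{2\kappa}(-D)).
\]
\end{thm}

\begin{proof}
First let $\kappa$ be $J$-regular. Let $\mathcal L$ be $\myom^{2\kappa}$ or $\myom^{2\kappa}(-D)$, and let $\G=\mathcal L/p$. Lemma \ref{lemmasupport}(iii) and restriction give morphisms in $\DD(R)$
\begin{equation}\label{eqzigzag}
C_J(\mathcal L|_{\X^\ord})\xrightarrow{\ \alpha\ }\RG(\X_J,\mathcal L)\xleftarrow{\ \beta\ }\RG(X,\mathcal L),
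\end{equation}
and the cone of $\alpha$ is $\RG(\X_J,\hat{\mathcal L})$. The recipe \eqref{eqaction} makes $T_p$ act compatibly on all four complexes. Modulo $p$, the cohomology of the cone of $\alpha$ is $H^*(X_J,\hat\G)$. By Theorem \ref{thmmodp}(i),(ii) and Lemma \ref{lemmatriangle}, the three complexes in \eqref{eqzigzag} have admissible $\Hb$ for $T_p$, and $\alpha,\beta$ induce bijections on $\Hb(-)^\ord$.

By \eqref{eqcongruence}, $T_J$ and $T_p$ agree on $\Hb(C_J(\mathcal L|_{\X^\ord}))$. Proposition \ref{propfitting}(ii) therefore gives isomorphisms
\[
e(T_J)C_J(\mathcal L|_{\X^\ord})\xrightarrow{\ \simeq\ }e(T_p)\RG(\X_J,\mathcal L)\xleftarrow{\ \simeq\ }e(T_p)\RG(X,\mathcal L).
\]
As $\RG(X,\mathcal L)$ is perfect, the projector on the right is the usual one, by Proposition \ref{propfitting}(iii). This proves the last assertion.

Now let $\chi$ be arbitrary. Its reduction $\Gamma\to\Ff^\times$ factors through $(\Ff_p^\times)^{n+1}$, so it is the reduction of some $\kappa\in\Z^{n+1}$. Only the class of $\kappa$ modulo $p-1$ matters, so we may take $\kappa$ to be $J$-regular. Then $\Omega_\chi/\m=\Omega_\kappa/p$, compatibly with $\iota$. Hence $\Hb(C_J(\Omega_\chi))=\Hb(C_J(\Omega_\kappa))$ as $\Ff[T_J]$-modules. We have just seen that this module is admissible, with ordinary part $H^*(X_1,\myom^{2\kappa})^\ord$. The same holds in the cuspidal case. Proposition \ref{propfitting}(i),(iii) now gives the complexes and their compatibility with quotients, and Theorem \ref{thmmodp}(iii) gives the ranges of degrees.
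\end{proof}

Taking for $\chi$ the tautological character of each local factor of $R[[\Gamma]]$, we obtain perfect complexes over $R[[\Gamma]]$ with the required degrees and specialisations.

\subsubsection{From $R[[\Gamma]]$ to $\Lambda$}\label{secLambda}
A specialisation of $\Lambda$ remembers only the square of the character $\kappa$, so it remains to see that quadratic twists do not matter. In \cite{grossi} the passage to $\Lambda$ uses square roots in $\Z_p^\times/\{\pm1\}$. These need not exist when $p\equiv1\pmod4$, and we argue differently.

\begin{lemma}\label{lemmatwist}
For every character $\varepsilon:\Gamma\to\{\pm1\}$ and every $\kappa$, we have $M_J(\varepsilon\kappa)\simeq M_J(\kappa)$ and $N_J(\varepsilon\kappa)\simeq N_J(\kappa)$.
\end{lemma}

\begin{proof}
Over $\M$ the polarisation identifies $\check\XX_\p$ with $\XX_\p$, so each $\LL_\p$ is a square and $\LL_0$ is trivial. Hence the $\{\pm1\}$-torsor $\varepsilon_*\mathfrak{IG}$ is trivial over $\M$. By \S\ref{secvarieties} it is then trivial on each geometric connected component of $\X^\ord$. It therefore comes from the finite \'etale $R$-scheme $\Pi$ of such components. As $\Pi$ is semilocal, $\Omega_\varepsilon$ has a basis $s$ which comes from $\Pi$.

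Fix $\p$, and consider $\X^\mult$ if $\p\in J$ and $\X^\et$ otherwise. This formal scheme is smooth, and by (I1) both $p_1$ and $p_2$ identify its scheme of components with $\Pi$. So there are $c_\p\in\Oo(\Pi)^\times$ and an automorphism $\sigma_\p$ of $\Oo(\Pi)$ such that
\[
\iota(p_2^*s)=p_1^*(c_\p s),\qquad p_2^*b=p_1^*\sigma_\p(b)\quad(b\in\Oo(\Pi)).
\]
Thus $T_J$ is semilinear for an automorphism of $\Oo(\Pi)$. Multiplication by $s$ identifies $(C_J(\Omega_\kappa),cT_J)$ with $(C_J(\Omega_{\varepsilon\kappa}),T_J)$, for some $c\in\Oo(\Pi)^\times$. The ring $\Oo(\Pi)/p$ is finite, so $(cT_J)^a=T_J^a$ on $\Hb(C_J(\Omega_\kappa))$ for some $a\ge1$. The two operators therefore have the same ordinary subspace, and Proposition \ref{propfitting}(ii) applies. The cuspidal case is identical.
\end{proof}

\begin{proof}[Proof of the classicality theorem]
The ring $\Lambda$ is a finite product of complete local rings $A$ with residue field $\Ff$. For each of them, the tautological character $\Gamma\to A^\times$ is the square of a continuous character $\chi_A$. Indeed, squaring is bijective on $(1+p\Z_p)^{n+1}$, and a character of $\mu_{p-1}^{n+1}$ which is trivial on $\{\pm1\}^{n+1}$ is a square. Put
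\[
M_J^\bullet=\prod_AM_J(\chi_A),\qquad N_J^\bullet=\prod_AN_J(\chi_A).
\]
By Theorem \ref{mainthm}, these are represented by complexes of finite projective $\Lambda$-modules in degrees $[\#J,n]$ and $[0,\#J]$.

Let $\kappa=(\underline k,w)$ be $J$-regular. The surjection $(2\underline k,2w):\Lambda\to R$ factors through one $A$. It sends $\chi_A$ to a character with the same square as $\kappa$, that is, to $\varepsilon\kappa$ for some $\varepsilon:\Gamma\to\{\pm1\}$. By Theorem \ref{mainthm} and Lemma \ref{lemmatwist},
\[
M_J^\bullet\otimes_{\Lambda,(2\underline k,2w)}R\simeq M_J(\varepsilon\kappa)\simeq M_J(\kappa)\simeq e(T_p)\RG(X,\myom^{(2\underline k,2w)}),
\]
and in the same way $N_J^\bullet\otimes_{\Lambda,(2\underline k,2w)}R\simeq e(T_p)\RG(X,\myom^{(2\underline k,2w)}(-D))$.
\end{proof}

\end{document}
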